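# The excess number of clusters and the crossing probability in three-dimensional percolation: uniform bounds and an exact amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Critical bond percolation is studied on periodic $L\times L\times L'$ systems of the simple cubic lattice, with $r=L'/L\ge1$. The excess number of clusters per unit length, $\tilde b_L$, is shown to lie between two positive constants. The crossing probability is shown to equal $K_Le^{-m_Lr}[1+O(e^{-cr})]$, with $K_L$ and $m_L$ bounded in the same way. These are the scaling forms that Lorenz and Ziff observed numerically. The two quantities are also linked: the excess number on the torus is $\tilde b_Lr+e^{-m_Lr}[1+O(e^{-cr})]$, with the same $m_L$ and with amplitude exactly $1$. All estimates are uniform in $L$ and allow twisted boundary conditions. The proofs start from recent theorems of Feng and of Guo, Li, and Zeng.

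## I. INTRODUCTION

In bond percolation on $\mathbb Z^3$, each bond is open independently with probability $p$. Throughout, $p=p_c$. If $\mathcal C$ is the cluster of the origin, the number of clusters per site is $n_c=\mathbb E[1/|\mathcal C|]$. On an $L\times L\times L'$ torus the number of clusters $N$ has a slightly different density, and the *excess number* is

$$b(L,L')=\mathbb E N-L^2L'n_c .$$

Ziff, Finch, and Adamchik [1] found that the two-dimensional (2d) analogue of $b$ depends only on the shape of a large system, as finite-size scaling [2] suggests. Kleban and Ziff [3] computed it by Coulomb-gas methods. For large aspect ratio $r$ their formula reads [3,4]

$$b(r)=\frac{5\sqrt3}{24}\,r+e^{-5\pi r/24}+\cdots\qquad\text{(2d)}.\tag{1}$$

The exponent $5\pi/24$ also governs the crossing probability of a long cylinder [5].

In 3d, Lorenz and Ziff [6] simulated long periodic bars. They found $b\approx\tilde b\,r$ with $\tilde b\approx0.412$ for four different systems. They also hypothesized that the crossing probability behaves as $\pi_v\sim Ke^{-mr}$, and measured $m\approx1.37$. Later simulations treated the cubic torus [7] and four and five dimensions [8]. No 3d counterpart of (1) has been derived, and we know of no proof that $b$ stays bounded, or stays away from zero, as $L\to\infty$.

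The rigorous theory in 3d has recently advanced. The absence of a critical infinite cluster is now known [9,10]. Feng [11] proved polynomial decay of the one-arm probability, and Guo, Li, and Zeng [12] proved quasi-multiplicativity and hyperscaling on $\mathbb Z^3$. Those are estimates up to constants in the full lattice. Here we obtain asymptotics with exponentially small relative error on periodic systems.

The *bar* is $\mathbb Z^3$ modulo the vectors $(L,0,0)$ and $(\tau,L,0)$, where $L\ge3$ and $0\le\tau<L$. Thus $\tau=0$ gives periodic and $\tau=1$ helical boundary conditions. The *torus* is the bar modulo $(\tau',\tau'',L')$, with arbitrary integers $\tau',\tau''$. We write

- $n_L=\mathbb E[1/|\mathcal C|]$ for the bar, and $\tilde b_L=L^3(n_L-n_c)$;
- $\pi_v$ for the probability that two horizontal planes of the bar at distance $L'$ are connected;
- $\pi_w$ for the probability that the torus contains a closed open path with nonzero winding number in the $L'$ direction.

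**Theorem.** *There are absolute constants $c,C>0$ such that, for every bar, there are numbers $m_L,K_L\in[c,C]$ for which the following hold for all $r=L'/L\ge1$ and all $\tau',\tau''$.*

*(a) The excess number satisfies*

$$c\le\tilde b_L\le C,\qquad \tilde b_L\,r\le b(L,L')\le Cr .$$

*(b) The crossing and wrapping probabilities satisfy*

$$|\pi_v-K_Le^{-m_Lr}|\le Ce^{-(m_L+c)r},\qquad|\pi_w-e^{-m_Lr}|\le Ce^{-(m_L+c)r}.$$

*(c) With the same $m_L$,*

$$|b(L,L')-\tilde b_L\,r-e^{-m_Lr}|\le Ce^{-(m_L+c)r}.$$

Parts (a) and (b) establish the scaling forms of [6] for bond percolation on the simple cubic lattice. Part (c) is the 3d counterpart of (1). We do not prove that $\tilde b_L$, $m_L$, and $K_L$ converge as $L\to\infty$, so the universality of their values remains open.

Section II collects the estimates needed at the threshold. The following three sections prove (a), (b), and (c) in turn, and the last section discusses the results.

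## II. CONNECTION PROBABILITIES AT THE THRESHOLD

Distances $|x-y|$ are taken in the supremum norm, $B(k)$ is the box of radius $k$, and radii are rounded down. In a bar or torus, a box of radius less than $L/2-1$ is a copy of a box in $\mathbb Z^3$. The letters $c,C$ denote positive absolute constants that may change from line to line. We use the Harris–FKG and BK inequalities [13] freely. A *lattice path* need not be open.

### A. Results that we quote

Theorem 2 of Feng [11] concerns any finite graph whose bonds are independent, with arbitrary probabilities in $[0,1]$. If $o\notin A$ and $\mathbb P(o\leftrightarrow A)>0$, then for every set $T$,

$$\mathbb P(o\not\leftrightarrow T\mid o\leftrightarrow A)\le\max_\gamma\mathbb P(\gamma\not\leftrightarrow T)^{1/3},$$

where $\gamma$ runs over self-avoiding lattice paths from $o$ to $A$. Join a new vertex $o$ to a set $X$ by bonds that are always open, and use $1-(1-x)^{1/3}\ge x/3$. This gives

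$$\mathbb P(X\leftrightarrow T)\ge\tfrac13\,\mathbb P(X\leftrightarrow A)\min_{\gamma:\,X\to A}\mathbb P(\gamma\leftrightarrow T).\tag{2}$$

On $\mathbb Z^3$, put $\rho(k)=\mathbb P(0\leftrightarrow\partial B(k))$ and $W(k,\ell)=\mathbb P(B(k)\leftrightarrow\partial B(\ell))$. Theorems 1.1 and 1.2 of Guo, Li, and Zeng [12] provide constants $0<\kappa\le a<1$ and $D\ge1$ such that, for $1\le k\le\ell$ and $x\ne0$,

$$\frac{\rho(\ell)}{\rho(k)}\ge c\Big(\frac k\ell\Big)^a,\qquad W(k,\ell)\le C\frac{\rho(\ell)}{\rho(k)},\qquad W(k,\ell)\le C\Big(\frac k\ell\Big)^\kappa,\tag{3}$$

$$\mathbb P\big(0\leftrightarrow x\text{ in }B(D|x|)\big)\ge c\rho(|x|)^2,\tag{4}$$

$$\mathbb P\big(|\mathcal C|\ge\ell^3\rho(\ell)\big)\ge c\rho(\ell).\tag{5}$$

Both papers are preprints, and [12] takes one annulus estimate from a companion paper listed there as in preparation. We use (3)–(5) as stated. They are needed for (a) and for the uniformity in $L$ of (b) and (c).

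### B. Gluing in the bar

Let $P_i$ be the plane at height $i$. *Layer* $i$ consists of the bonds within $P_i$ and the bonds from $P_i$ to $P_{i+1}$. The *slab* $[i,j)$ consists of the layers $i,\dots,j-1$.

A *crossing cluster* of a slab is a cluster of its own open bonds that meets both its bottom and its top plane. The slab is *crossed* if there is one. Let $q(h)$ be the probability that a slab of $h$ layers is crossed, so that $\pi_v=q(L')$.

The next two lemmas adapt to the bar the gluing across annuli that is sketched in [12]. For $L\ge300D$, set $\ell=\lfloor L/300D\rfloor$. Call a set *thick at $x$* if it contains points $w_1,\dots,w_\ell\in x+B(2\ell)$ with $|w_i-w_j|\ge|i-j|$. The box $x+B(\ell)$ and the plane through $x$ are thick at $x$. So is any lattice path that visits $x+B(\ell)$ and also a site outside $x+B(2\ell)$: take $w_i$ on it at distance $\ell+i$ from $x$.

**Lemma 1.** *Let $I$ be an interval of heights of length at most $L$, and let $S$ be the part of the bar within vertical distance $L/2$ of $I$. If $X$ and $Y$ are thick at sites $x$ and $y$ with heights in $I$, then $\mathbb P(X\leftrightarrow Y\text{ in }S)\ge c$.*

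*Proof.* Replace $X$ and $Y$ by their marked points $w_i$ and $w_j'$. Suppose first that $25\ell\le|x-y|\le100\ell$. Let $Z$ count the pairs $(i,j)$ with $w_i\leftrightarrow w'_j$ in $S$. By (3) and (4), $\mathbb EZ\ge c\ell^2\rho(\ell)^2$.

Let $Z_x$ count the $w_i$ connected to $x+\partial B(10\ell)$, and define $Z_y$ likewise. These variables are independent, and $Z\le Z_xZ_y$. Suppose two distinct marks $w_i,w_j$ at distance $t\le4\ell$ are both counted by $Z_x$. Then each has an arm to distance $t/3$, and $w_i+B(2t)$ is connected to $w_i+\partial B(8\ell)$. These three events are independent, so their joint probability is at most

$$\rho(t/3)^2W(2t,8\ell)\le C\rho(t)\rho(\ell)\le C\rho(|i-j|)\rho(\ell).$$

The last bound also holds for $i=j$. Since $a<1$, (3) gives $\sum_{t\le\ell}\rho(t)\le C\ell\rho(\ell)$. Hence $\mathbb EZ_x^2\le C\ell^2\rho(\ell)^2$, and the same holds for $Z_y$. The Cauchy–Schwarz inequality now gives $\mathbb P(Z>0)\ge c_0$ for an absolute constant $c_0>0$.

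In general, join $x$ to $y$ by at most $C$ steps, with lengths in $[25\ell,100\ell]$, through sites with heights in $I$. This is possible because a displacement $v$ with $|v|\le25\ell$ equals $(v+50\ell e_1)-50\ell e_1$.

Let $\varphi(x)$ be the minimum of $\mathbb P(X\leftrightarrow Y\text{ in }S)$ over sets $X$ thick at $x$. For a step from $x$ to $x'$, apply (2) in $S$ with $A=x'+B(\ell)$. Every lattice path from the marks of $X$ to $A$ is thick at $x'$, so $\varphi(x)\ge\frac13c_0\varphi(x')$. Iterate, using the first case for the last step. ∎

**Lemma 2.** *There is an absolute constant $g\in(0,1)$ with the following property. Consider a slab containing $[-L,L)$. Let its bonds be independent, with probability $p_c$ in $[-L,L)$ and arbitrary probabilities elsewhere. If $X$ lies at heights $\le-L$ and $Y$ at heights $\ge L$, then*

$$\mathbb P(X\leftrightarrow Y)\ge g\,\mathbb P(X\leftrightarrow P_0)\,\mathbb P(Y\leftrightarrow P_0).\tag{6}$$

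*Proof.* Apply (2) with $A=P_0$, first from $X$ and then from $Y$:

$$\mathbb P(X\leftrightarrow Y)\ge\tfrac19\,\mathbb P(X\leftrightarrow P_0)\,\mathbb P(Y\leftrightarrow P_0)\min_{\gamma,\gamma'}\mathbb P(\gamma\leftrightarrow\gamma').$$

Here $\gamma$ and $\gamma'$ are lattice paths to $P_0$ from $X$ and from $Y$. Each is thick at its endpoint, so Lemma 1 bounds the minimum from below. If $L<300D$, the minimum is at least the probability that all bonds of $[-L,L)$ are open, which is at least $c$. ∎

### C. The decay rate

Lemma 1 applied to two planes gives $q(L)\ge c$. For an upper bound, use (3) to fix $\varepsilon\in(0,1/20)$ such that, for large $L$,

$$W(k_0,k_1-k_0)\le\tfrac12,\qquad k_0=\lfloor\varepsilon L\rfloor,\quad k_1=\lfloor L/4\rfloor .\tag{7}$$

Cover $P_0$ by at most $C$ boxes of radius $k_0$. By the FKG inequality, with probability at least $2^{-C}$ none of them is connected to distance $k_1-k_0$ from its center. Hence $q(L)\le1-c$. Both bounds on $q(L)$ are trivial for bounded $L$.

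Independence gives $q(h+h')\le q(h)q(h')$, and (6) gives $q(h+h')\ge gq(h)q(h')$ for $h,h'\ge L$. Therefore $\mu=-\lim h^{-1}\ln q(h)$ exists. With $m_L=\mu L$,

$$e^{-\mu h}\le q(h)\le g^{-1}e^{-\mu h}\quad(h\ge L),\qquad c\le m_L\le C.\tag{8}$$

The bounds on $m_L$ follow by taking $h=L$. In particular, $q(h)\le Ce^{-\mu h}$ for all $h\ge0$.

## III. THE FINITE-SIZE CORRECTION $\tilde b_L$

**Upper bound.** Let $G$ be the bar or the torus. We may assume that $L$ is large. Let $\mathcal A_x$ be the event $x\leftrightarrow x+\partial B(k_1)$. Off $\mathcal A_0$, the cluster of the origin has the same distribution in $G$ as in $\mathbb Z^3$. By translation invariance,

$$\mathbb E_G\frac1{|\mathcal C|}-n_c\le\mathbb E_G\frac{\mathbf 1_{\mathcal A_0}}{|\mathcal C|}=\frac1{|B(k_0)|}\,\mathbb E_G\sum_{x\in B(k_0)}\frac{\mathbf 1_{\mathcal A_x}}{|\mathcal C(x)|}.$$

The sum is at most the number of clusters joining $B(k_0)$ to $\partial B(k_1-k_0)$. By (7) and the BK inequality, this number has mean at most $\sum_{j\ge1}2^{-j}=1$. The left side is therefore at most $C/L^3$. This proves $\tilde b_L\le C$ and $b(L,L')\le Cr$.

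**Lower bound.** We first recall the coupling of Benjamini and Schramm [14] between a graph and its quotient. Explore $\mathcal C$ in the quotient, at each step testing an untested bond from a reached site to an unreached one. Read its state from its lift at the lift of the reached site. Distinct bonds have distinct lifts, and distinct reached sites lift to distinct sites of the cluster in the covering graph.

Thus $|\mathcal C|$ is stochastically smaller on the torus than on the bar, and smaller on the bar than on $\mathbb Z^3$. The first comparison gives $b(L,L')\ge\tilde b_Lr$. The second shows that every term is nonnegative in the identity

$$n_L-n_c=\sum_{s\ge2}\frac{\mathbb P_{\mathbb Z^3}(|\mathcal C|\ge s)-\mathbb P_{\rm bar}(|\mathcal C|\ge s)}{s(s-1)}.\tag{9}$$

Next we bound the mean cluster size on the bar. A connection from $0$ to $x$ requires arms in two disjoint boxes of radius $\min(|x|/3,L/4)$. If $x$ has height $z$ with $|z|\ge L$, it also requires a crossing of a slab of $|z|-L$ layers between those boxes. By (3) and (8),

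$$\mathbb E_{\rm bar}|\mathcal C|\le1+C\sum_{t=1}^Lt^2\rho(t)^2+CL^2\rho(L)^2\sum_{h\ge0}q(h)\le CL^3\rho(L)^2 .$$

Put $R=JL$ and $M=R^3\rho(R)$, where $J$ is an integer. For $M/2\le s\le M$, Markov's inequality and (3) give

$$\mathbb P_{\rm bar}(|\mathcal C|\ge s)\le\frac{CL^3\rho(L)^2}{R^3\rho(R)}\le CJ^{2a-3}\rho(R).$$

By (5), $\mathbb P_{\mathbb Z^3}(|\mathcal C|\ge s)\ge c\rho(R)$ for the same $s$.

Fix $J$ so large that the bound for the bar is at most half the bound for $\mathbb Z^3$, and that $M\ge4$. The latter is possible because $M\ge cR^2$. Keeping only these terms in (9),

$$n_L-n_c\ge c\,\frac{\rho(R)}M=\frac c{J^3L^3}.$$

This proves part (a).

## IV. CRITICAL CROSSING AND WRAPPING PROBABILITIES

We construct a renewal structure at scale $L$. Renewal methods for subcritical connectivities were developed in [15], and were used at the scale of the correlation length in the plane by D'Alimonte and Manolescu [16]. We combine decoupling at a unique crossing cluster [17] with the splitting device of Markov chain theory [18].

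### A. Renewal blocks

By (8), we can choose $h$ with $2L\le h\le CL$ and

$$q(h-L)\le\tfrac12g^2q(2L).\tag{10}$$

Let $H$ be either $2h+2L$ or $2h+2L+1$. A *block* is a slab of $H$ layers, together with an independent variable $\xi$ uniform on $[0,1]$. Its lowest $h$ layers form its *lower part*, with configuration $\sigma$. Its highest $h$ layers form its *upper part*, with configuration $\sigma'$. Let $P_*$ be the plane $L$ layers above the lower part.

Call a part *simple* if it has exactly one crossing cluster, denoted $\mathcal C_\sigma$ or $\mathcal C_{\sigma'}$. For simple parts, using only connections within the block, define

$$u(\sigma)=\mathbb P(\mathcal C_\sigma\leftrightarrow P_*\mid\sigma),\qquad v(\sigma')=\mathbb P(\mathcal C_{\sigma'}\leftrightarrow P_*\mid\sigma'),$$

$$\psi(\sigma,\sigma')=\mathbb P(\mathcal C_\sigma\leftrightarrow\mathcal C_{\sigma'}\mid\sigma,\sigma').$$

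Set $u=0$ or $v=0$ when the corresponding part is not simple. Lemma 2, with the bonds of both parts fixed, gives $\psi\ge guv$.

The block is a *renewal* if both parts are simple, $\mathcal C_\sigma\leftrightarrow\mathcal C_{\sigma'}$ within the block, and $\xi\le guv/\psi$. By construction,

$$\mathbb P(\text{renewal}\mid\sigma,\sigma')=g\,u(\sigma)v(\sigma').\tag{11}$$

Suppose that one or more disjoint blocks of a slab are renewals. Deleting the layers between their lower and upper parts splits the slab into smaller slabs, which we call *gaps*. Then

$$\text{the slab is crossed}\iff\text{every gap is crossed}.\tag{12}$$

Indeed, a crossing of the slab contains a crossing of each gap. Conversely, a crossing of a gap meets the unique crossing cluster of each simple part at its ends, and these clusters are joined within the renewal blocks.

On the torus, (12) holds with wrapping on the left side and with the gaps arranged cyclically. A winding path lifts to a path that crosses every slab of the bar. Conversely, crossings of all the gaps join into a closed path of winding number $1$.

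**Lemma 3.** *There is an absolute constant $\delta\in(0,1)$ such that, for any block in a slab, and conditionally on everything outside that block,*

$$\mathbb P(\text{slab crossed, block is a renewal})\ge\delta\,\mathbb P(\text{slab crossed}).$$

*Proof.* Let the block be $[0,H)$, and let $X$ and $Y$ be the bottom and top planes of the slab. All probabilities are conditional on the outside of the block. Put $\alpha=\mathbb P(X\leftrightarrow P_L)$ and $\beta=\mathbb P(Y\leftrightarrow P_{H-L})$. These events depend on disjoint sets of layers, so $\mathbb P(X\leftrightarrow Y)\le\alpha\beta$.

By (11) and (12), the left side in the lemma equals

$$g\,\mathbb E[u(\sigma);\,X\leftrightarrow P_h]\;\mathbb E[v(\sigma');\,Y\leftrightarrow P_{H-h}].$$

The first expectation is $\mathbb P(\sigma\text{ simple},\,X\leftrightarrow P_*)$. Lemma 2 at the plane $P_L$ gives

$$\mathbb P(X\leftrightarrow P_*)\ge g\alpha\,q(h+L)\ge g^2\alpha\,q(2L)q(h-L).$$

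If $X\leftrightarrow P_*$ and $\sigma$ is not simple, then $X\leftrightarrow P_L$ and the slab $[L,h)$ has two disjoint crossings. By independence and the BK inequality, this has probability at most $\alpha q(h-L)^2$.

By (10), the first expectation is therefore at least $\frac12g^2q(2L)q(h-L)\alpha\ge c\alpha$. The same argument from above, at the plane $P_{H-L}$, bounds the second expectation below by $c\beta$. ∎

Put $\lambda=e^{-\mu H}$, so that $c\le\lambda<1$. Applying Lemma 3 to one block after another, we obtain for a slab of $j$ blocks

$$\mathbb P(\text{crossed, no renewal})\le(1-\delta)^jq(jH)\le C(1-\delta)^j\lambda^j.\tag{13}$$

### B. The renewal equation

Write $L'=kH+s$ with $0\le s<H$. Divide the system into $k$ blocks followed by $s$ remaining layers.

A gap between consecutive renewals consists of an upper part $\sigma'$, then $j\ge0$ whole blocks, then a lower part $\sigma$. Give it the weight

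$$f_{j+1}=\lambda^{-(j+1)}g\,\mathbb E\big[v(\sigma')u(\sigma);\ \text{gap crossed, no renewal among its }j\text{ blocks}\big].$$

Let $F(z)=\sum_{j\ge1}f_jz^j$, and define $U_j$ by $\sum_{j\ge0}U_jz^j=1/(1-F(z))$.

Suppose the first renewal is block $i+1$ and the last is block $k-j$. Let $\sigma$ be the lower part of the first and $\sigma'$ the upper part of the last. The layers outside these two blocks and the stretch between them, together with $\sigma$ and $\sigma'$, form two end gaps for the crossing problem and one gap for the wrapping problem. In either problem, define

$$w_{ij}=\lambda^{-(i+j+1)}g\,\mathbb E\big[u(\sigma)v(\sigma');\ \text{these gaps are crossed, no renewal among their }i+j\text{ blocks}\big].$$

The weights $w_{ij}$ depend on $s$ and on the problem, but not on $k$. They do not depend on $(\tau',\tau'')$ either, because $u$, $v$, and the renewal event are invariant under horizontal translations. For wrapping with $s=0$,

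$$w_{ij}=f_{i+j+1}.\tag{14}$$

Since $u,v\le1$, (13) implies

$$f_j\le C(1-\delta)^j,\qquad w_{ij}\le C(1-\delta)^{i+j}.\tag{15}$$

Now let $\pi$ stand for $\pi_v$ or $\pi_w$, and decompose according to the set of renewals. By (11), (12), and the independence of distinct gaps, each nonempty set contributes a product of gap weights. Wrapping implies a crossing of the $k$ blocks, so (13) bounds the contribution of the empty set in both problems. Thus

$$\lambda^{-k}\pi=\sum_{i+j\le k-1}w_{ij}U_{k-1-i-j}+O\big((1-\delta)^k\big).\tag{16}$$

We need two further properties of the weights:

$$f_1\ge c,\qquad F(1)=1.\tag{17}$$

To prove them, take the crossing problem with $s=0$. For two blocks, Lemma 3 applied twice gives $\lambda^2w_{00}f_1\ge\delta^2q(2H)\ge c$. As $\lambda w_{00}\le1$, this proves $f_1\ge c$ and $w_{00}>0$.

By (8), the left side of (16) lies in $[1,1/g]$. Hence $U_k$ is bounded. This excludes $F(1)>1$, since $1/(1-F)$ would then have a pole in $(0,1)$. If $F(1)<1$, then $U_k$ is summable and the right side of (16) tends to zero, which is also impossible.

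### C. Asymptotics

Put $\nu=\sum_jjf_j\ge1$. We claim the following uniform version of Kendall's renewal theorem [19]:

$$|U_k-1/\nu|\le Ce^{-ck}.\tag{18}$$

Write $1-F(z)=(1-z)Q(z)$, where $Q(z)=\sum_{i\ge0}z^i\sum_{j>i}f_j$. By (15), $Q$ is analytic for $|z|<1/(1-\delta)$. It has no zero in the closed unit disc, because $Q(1)=\nu$ and

$$\operatorname{Re}(1-F(z))\ge f_1(1-\operatorname{Re}z)>0\qquad(|z|\le1,\ z\ne1).$$

The nonnegative sequences satisfying (15) and (17) form a compact set under termwise convergence. On this set, $Q$ depends continuously on the sequence, locally uniformly in $z$. Hence there is an absolute $z_0>1$ such that $|Q|\ge c$ on $|z|\le z_0$ for all these sequences. Cauchy's estimate on $|z|=z_0$, applied to

$$\sum_{k\ge0}(U_k-1/\nu)z^k=\frac{1/Q(z)-1/Q(1)}{1-z},$$

proves (18).

Insert (18) into (16), and use (15) and $k\ge cr-1$. We obtain

$$e^{\mu L'}\pi=A_H(s)+O(e^{-cr}),\qquad A_H(s)=\frac{e^{\mu s}}{\nu}\sum_{i,j\ge0}w_{ij}.\tag{19}$$

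It remains to exclude a dependence on $s$. Equation (19) holds for two consecutive block heights, $H$ and $H+1$, which are coprime. Given residues $s$ and $s'$, infinitely many $L'$ satisfy both $L'\equiv s\pmod H$ and $L'\equiv s'\pmod{H+1}$. Letting $L'\to\infty$ along them gives $A_H(s)=A_{H+1}(s')$. So the amplitude is a single number $A$.

For crossing, (8) shows that $K_L=A$ lies in $[1,1/g]$. For wrapping, take $s=0$ and use (14):

$$A=\frac1\nu\sum_{i,j\ge0}f_{i+j+1}=\frac1\nu\sum_{j\ge1}jf_j=1 .$$

Since $\mu L'=m_Lr$, part (b) follows.

## V. THE EXCESS NUMBER ON A LONG TORUS

By definition, $b(L,L')-\tilde b_Lr=\mathbb EN-L^2L'n_L$. We will prove

$$\mathbb EN-L^2L'n_L=\pi_w+O\big(e^{-3m_Lr/2}\big).\tag{20}$$

Together with (b) and $m_L\ge c$, this gives (c). For $r<8$, (20) follows from (a), so assume $r\ge8$.

### A. Additivity of the rank

For a set of layers $E$, let $\operatorname{rk}E$ be the size of a spanning forest of its open bonds. For the whole torus $\mathbb T$ we have $N=L^2L'-\operatorname{rk}\mathbb T$.

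Let $X,Z,Y$ be consecutive slabs, and let $Z$ have $t$ crossing clusters. Then

$$0\le\operatorname{rk}(X\cup Z)+\operatorname{rk}(Z\cup Y)-\operatorname{rk}Z-\operatorname{rk}(X\cup Z\cup Y)\le(t-1)_+ .\tag{21}$$

To see this, contract each cluster of $Z$ to a point. The graphs formed by $X$ and by $Y$ then share at most $t$ vertices. Start from disjoint copies of these graphs and identify the shared vertices one at a time. An identification lowers the rank by $1$ if the two vertices are already connected, and leaves it unchanged otherwise. The first identification leaves it unchanged, which proves (21).

Let $\mathcal R(h)$ be the mean rank of a slab of $h$ layers. Only $O(L^2)$ clusters touch its end planes, so $\mathcal R(h)/h\to L^2(1-n_L)$.

Take expectations in (21), with $Z$ of height $h\ge L$, $Y$ of height $h'$, and $X$ of height $jh'$. The BK inequality gives $\mathbb E(t-1)_+\le\sum_{i\ge2}q(h)^i\le Cq(h)^2$. Average over $j=0,\dots,j_0-1$ and let $j_0\to\infty$. The terms involving $X$ telescope, and we obtain

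$$0\le\mathcal R(h+h')-\mathcal R(h)-h'L^2(1-n_L)\le Cq(h)^2.\tag{22}$$

### B. An inclusion–exclusion identity

Divide the torus into eight consecutive slabs $S_0,\dots,S_7$, each of height $\lfloor L'/8\rfloor$ or $\lceil L'/8\rceil$. With indices taken modulo $8$, define

$$\Phi=\sum_{j=0}^7\Big[\operatorname{rk}(\mathbb T\setminus S_j)-\operatorname{rk}\big(\mathbb T\setminus(S_j\cup S_{j+1})\big)\Big]-\operatorname{rk}\mathbb T .$$

Every set in the sum is a slab of height at least $3L'/4-2$. By (22) and (8),

$$\mathbb E\Phi=L'L^2(1-n_L)-\mathbb E\operatorname{rk}\mathbb T+O\big(e^{-3m_Lr/2}\big)=\mathbb EN-L^2L'n_L+O\big(e^{-3m_Lr/2}\big).\tag{23}$$

Let $t_j$ be the number of crossing clusters of $S_j$, and put $y_j=(t_j-1)_+$. Let $\mathbf 1_w$ be the indicator of wrapping.

**Lemma 4.** *If $S_i$ and $S_j$ are distinct and not adjacent, then $|\Phi-\mathbf 1_w|\le C(y_i+y_j)$.*

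*Proof.* By cyclic symmetry we may take $j=0$ and $2\le i\le6$. Lift the configuration to the bar. This gives consecutive slabs $S_0,\dots,S_8$, where $S_8$ is a translate of $S_0$. Write $\langle d,e\rangle=\operatorname{rk}(S_d\cup\dots\cup S_e)$.

Contract the clusters of $S_0$ in the torus, and those of $S_0$ and $S_8$ in the lift. The contracted torus arises from the contracted lift by identifying each crossing cluster of $S_0$ with its translate. These $t_0$ identifications lower the rank by an amount between $0$ and $t_0$.

If $t_0=0$, there is no wrapping. If $t_0=1$, the rank drops exactly when the crossing cluster is connected to its translate in the lift, that is, exactly when wrapping occurs. Therefore

$$\operatorname{rk}\mathbb T=\langle0,8\rangle-\langle0,0\rangle-\mathbf 1_w+O(y_0).$$

Next, apply (21) with $Z=S_0$. Up to errors $O(y_0)$,

$$\operatorname{rk}(\mathbb T\setminus S_d)=\langle0,d-1\rangle+\langle d+1,8\rangle-\langle0,0\rangle\qquad(1\le d\le7),$$

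$$\operatorname{rk}\big(\mathbb T\setminus(S_d\cup S_{d+1})\big)=\langle0,d-1\rangle+\langle d+2,8\rangle-\langle0,0\rangle\qquad(1\le d\le6).$$

The three remaining terms of $\Phi$ contribute $\langle1,7\rangle-\langle2,7\rangle-\langle1,6\rangle$. The sum telescopes to

$$\Phi-\mathbf 1_w=\langle0,6\rangle+\langle2,8\rangle+\langle1,7\rangle-\langle0,8\rangle-\langle2,7\rangle-\langle1,6\rangle+O(y_0).$$

All six intervals contain $i$, and (21) gives $\langle d,e\rangle=\langle d,i\rangle+\langle i,e\rangle-\langle i,i\rangle+O(y_i)$. The positive terms and the negative terms have the same left ends, $\{0,1,2\}$, and the same right ends, $\{6,7,8\}$. They therefore cancel up to $O(y_i)$. ∎

Among any three of the eight slabs, two are not adjacent. Hence $|\Phi-\mathbf 1_w|\le Cy$, where $y$ is the third smallest of $y_0,\dots,y_7$.

If $y\ge d\ge1$, then at least six slabs each have $d+1$ or more crossing clusters. Put $q_*=q(\lfloor L'/8\rfloor)$, which is at most $1-c$. Independence, the BK inequality, and (8) give

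$$\mathbb E|\Phi-\mathbf 1_w|\le C\sum_{d\ge1}\binom86q_*^{6(d+1)}\le Cq_*^{12}\le Ce^{-3m_Lr/2}.$$

With (23), this proves (20) and completes the proof of the theorem. ∎

## VI. DISCUSSION OF RESULTS

The theorem shows that the correction to the cluster density of a critical bar has exact order $L^{-3}$, and that the correlation length of the bar has exact order $L$. The amplitudes $\tilde b_L$, $m_L$, and $K_L$ lie in a compact subset of $(0,\infty)$. Every limit point of them obeys the same asymptotic formulas.

The amplitude $1$ in part (c) does not depend on $L$ or on any twist. It arises because a cyclic sequence of renewals can be rooted anywhere within a gap, which cancels the mean gap length $\nu$. For a fixed $L$, the estimates of Sec. II B and II C follow by opening or closing finitely many bonds and using (2). Parts (b) and (c) then hold with $L$-dependent constants and need no input from [12].

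The two universality claims of [6] are also connected. Suppose that $b(L,rL)$ converges to $b(r)$ for every integer $r$, along some sequence of systems. Part (c) forces every limit point of $(\tilde b_L,m_L)$ to satisfy

$$\tilde b=\lim_{r\to\infty}\frac{b(r)}r,\qquad m=-\lim_{r\to\infty}\frac1r\ln\big[b(r)-\tilde br\big].$$

Thus both amplitudes converge, and the function $b(r)$ alone determines the crossing exponent $m$. In addition, a twist of any size in the long direction changes $b(L,L')$ by only $O(e^{-(m_L+c)r})$. This answers part of a question about twists raised in [6].

Published simulations suggest that the asymptotic formulas are already accurate for a cube, although our error bound does not guarantee this. The values $\tilde b=0.412$ and $m=1.37$ of [6] give $e^{-m}\approx0.254$ and $\tilde b+e^{-m}\approx0.666$. For the cubic torus, Wang *et al.* [7] report a wrapping probability of about $0.258$ in a given direction and an excess number of about $0.675$.

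Several questions remain. Do $\tilde b_L$ and $m_L$ converge, and are the limits the same for other lattices and for site percolation? Does the lower bound in (a) persist when only one direction is periodic? Is the next term in (c) governed by the probability of two distinct crossing clusters?
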